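\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\Gplus}{\mathcal{G}^{\boxplus}}
\newcommand{\Gstar}{\mathcal{G}^{\infty}}
\newcommand{\Ghex}{\mathcal{G}^{\mathrm{hex}}}
\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf A Short Proof of the Classification\\ of Optimal Tristance Anticodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{tristance} of three vertices of a graph is the least number of
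edges in a tree that contains them. A \emph{tristance anticode} of diameter
$d$ is a set of vertices any three of which have tristance at most $d$.
Etzion, Schwartz, and Vardy proved that the largest such sets in the grid
graph of $\Z^2$ have $\lceil 2(d+1)(d+2)/7\rceil$ points, and found all of
them. We give a short self-contained proof of this theorem, classification
included. Comparing each point of an anticode with two extreme points
encloses the anticode in a rectangle with four equally truncated corners.
Completing a square then gives the bound and every case of equality at once.
The same method proves the companion theorems for the eight-neighbor grid
and for the hexagonal lattice.
\end{abstract}

\section{Introduction}

For $z=(x,y)$ and $z'=(x',y')$ in $\Z^2$, write $d(z,z')=|x-x'|+|y-y'|$.
Joining every two points with $d(z,z')=1$ by an edge produces the
\emph{grid graph} $\Gplus$, in which $d(z,z')$ is the number of edges needed
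to connect $z$ with $z'$. One can ask the same of three points.

\begin{definition}
The \emph{tristance} $d_3(z_1,z_2,z_3)$ of three vertices of a connected
graph, not necessarily distinct, is the least number of edges in a connected
subgraph that contains all three.
\end{definition}

Two other graphs will appear. The \emph{infinity graph} $\Gstar$ is obtained
from $\Gplus$ by adding both diagonals of every unit square. The
\emph{hexagonal graph} $\Ghex$ joins each point of the hexagonal lattice
$A_2$ to its six nearest neighbors. Tristance in these graphs arises in the
theory of two-dimensional interleaving~\cite{EV,SE}, where lower bounds come
from large sets in which all tristances are small.

\begin{definition}
A \emph{tristance anticode of diameter $d$} is a set of vertices any three
of which have tristance at most $d$. Those of maximum size, for a given
graph and a given $d$, are called \emph{optimal}.
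\end{definition}

Throughout, $d$ is a positive integer. Etzion, Schwartz, and
Vardy~\cite{ESV} introduced these anticodes, and their main theorem
\cite[Theorem~15]{ESV} classifies the optimal ones in $\Gplus$. Their proof
is the only earlier one we know of. It first describes the anticodes
centered about two points, and writes an optimal anticode as an intersection
of these, hence as an octagon with six free parameters (Theorem~8 and
Lemmas~9--11 there). It then computes the diameter of that octagon by
sliding a diametric triple along the boundary, and deduces that the four
corners are equally truncated (Lemma~12, Corollaries~13 and~14). It ends
with an integer optimization problem, whose solution is tabulated modulo $7$
without derivation.

We replace those seven statements by one lemma, which reads the equally
truncated octagon directly off the bounding rectangle of an arbitrary
anticode. We then solve the optimization problem by one identity, with no
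division into residue classes modulo $7$.

Several ingredients are not ours. The formula for tristance in $\Gplus$ goes
back to Hanan~\cite{Hanan}, and its counterpart for $\Gstar$ is due to
Etzion and Vardy~\cite{EV}; both are reproved below. The extremal shapes and
the count of their points are from~\cite{ESV}, as is the idea of treating
anticodes in $\Gstar$ through $\Gplus$. For ordinary distance anticodes,
enclosure between supporting lines was used by Blackburn, Etzion, Martin,
and Paterson~\cite[\S III]{BEMP}, and a similar reduction in the lattice
$A_3$ by Kova\v{c}evi\'c~\cite{Kovacevic}. Our lemma is a three-point
version of that idea.

The paper is arranged as follows. The whole proof of the main theorem is
in~\S\ref{sec2}. In~\S\ref{sec3} we derive the classifications for $\Gstar$
and $\Ghex$, and in~\S\ref{sec4} we record two consequences. We do not
address the conjectures of~\cite{ESV} on $\Z^3$ and on quadristance.

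\section{Tristance anticodes in the grid graph}
\label{sec2}

We begin with the formula for tristance. The \emph{median} of three points
is the point that has, in each coordinate, the middle one of their three
values.

\begin{theorem}[\cite{Hanan,EV}]
\label{formula}
In $\Gplus$, the tristance of the points $z_i=(x_i,y_i)$, $i=1,2,3$, is
\begin{equation}
\label{d3}
d_3(z_1,z_2,z_3)=\bigl(\max_i x_i-\min_i x_i\bigr)
                +\bigl(\max_i y_i-\min_i y_i\bigr).
\end{equation}
It equals the sum of the distances from the three points to their median.
\end{theorem}

\begin{proof}
A connected subgraph containing the points has at least
$\max x_i-\min x_i$ horizontal edges and at least $\max y_i-\min y_i$
vertical edges. Shortest paths from the median to the three points have
exactly this total length.
\end{proof}

\subsection{The shape of an anticode}

Let $\cR(a,b)=\{0,\ldots,a\}\times\{0,\ldots,b\}$. By the
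\emph{reflections} of this rectangle we mean the maps $x\mapsto a-x$ and
$y\mapsto b-y$ and their composition.

\begin{definition}
For integers with $0\le 2c\le\min\{a,b\}$, the \emph{octagon} $\sO(a,b,c)$
consists of the points of $\cR(a,b)$ at distance at least $c$ from each of
its corners.
\end{definition}

This is the set denoted $\sO(a,b,c,c,c,c)$ in~\cite{ESV}. Each corner loses
a triangle of $1+2+\cdots+c$ points. The four triangles are disjoint, since
the corners are at least $2c$ apart. Hence
\begin{equation}
\label{size}
|\sO(a,b,c)|=(a+1)(b+1)-2c(c+1).
\end{equation}

\begin{lemma}
\label{shape}
A nonempty set $\cA\subset\Z^2$ is a tristance anticode of diameter $d$ in
$\Gplus$ if and only if it lies in a translate of an octagon $\sO(a,b,c)$
with $a+b-c=d$.
\end{lemma}

\begin{proof}
($\Rightarrow$) The set $\cA$ is bounded, by~\eqref{d3}. Translate it so
that it lies in some $\cR(a,b)$ and meets all four sides. If $a+b\le d$,
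then $\cA\subseteq\sO(d-b,b,0)$. Otherwise put $c=a+b-d>0$. Take any
$(x,y)\in\cA$, together with a rightmost point and a topmost point of $\cA$.
For this triple, \eqref{d3} gives
\[
d\ \ge\ (a-x)+(b-y),\qquad\text{that is,}\qquad x+y\ \ge\ c .
\]
Thus every point of $\cA$ is at distance at least $c$ from the corner
$(0,0)$. Applying this to the reflections of $\cA$, we get the same for the
other three corners. In particular, each side of the rectangle contains a
point at distance at least $c$ from both of its ends. Hence
$2c\le\min\{a,b\}$ and $\cA\subseteq\sO(a,b,c)$.

($\Leftarrow$) Take three points of $\sO(a,b,c)$, and order them once by $x$
and once by $y$, breaking ties arbitrarily. One of the three, say $(x,y)$,
is in the middle of neither order. Since the reflections preserve the
octagon, we may assume that it comes first in both. By~\eqref{d3}, the
tristance is then at most $(a-x)+(b-y)\le a+b-c=d$.
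\end{proof}

\subsection{The optimal anticodes}

It remains to pick out the largest octagons. Here and in \S\ref{sec3} we use
the following fact about an integer $N$ and a real number $T$:
\begin{equation}
\label{round}
\text{if $N<T+1$, then $N\le\ceil{T}$, with equality if and only if
$N\ge T$.}
\end{equation}

\begin{theorem}[{\cite[Theorem~15]{ESV}}]
\label{main}
The optimal tristance anticodes of diameter $d$ in $\Gplus$ have
\[
\ceil{\frac{2(d+1)(d+2)}{7}}
\]
points. They are exactly the translates of the octagons $\sO(a,b,c)$, where
$(a,b,c)$ runs over the integer solutions of
\begin{equation}
\label{params}
a+b-c=d,\qquad |a-b|\le 1,\qquad -2\le d-7c\le 6 .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{shape}, the optimal anticodes are the translates of the
largest octagons with $a+b=d+c$. Let $N$ be the size of any octagon with
$a+b=d+c$, and put $u=a-b$ and $v=d-2-7c$. By~\eqref{size},
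\[
4N=(d+c+2)^2-u^2-8c(c+1)=(d+2)^2-u^2+\frac{(d-2)^2-v^2}{7},
\]
and therefore
\begin{equation}
\label{identity}
N=\frac{2(d+1)(d+2)}{7}+\frac{16-7u^2-v^2}{28}.
\end{equation}
The last term is less than $1$. By~\eqref{round}, $N$ is at most the stated
value, with equality if and only if $7u^2+v^2\le16$. Since $u$ and $v$ both
have the parity of $d+c$, this inequality holds if and only if $|u|\le1$ and
$|v|\le4$, which is~\eqref{params}.

Finally, \eqref{params} has a solution with $c=\lfloor d/7\rfloor$, and
every solution does define an octagon. Indeed, $7c\ge d-6$ gives $c\ge0$.
Also $d\ge3c$, trivially if $c=0$ and from $d\ge7c-2$ otherwise. Thus
$\min\{a,b\}=\lfloor(d+c)/2\rfloor\ge2c$.
\end{proof}

For comparison, Table~1 lists the solutions of~\eqref{params} with $a\ge b$;
exchanging $a$ and $b$ rotates the octagon by $\pi/2$. These are the nine
families of \cite[Table~1]{ESV}.

\[
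\begin{array}{|c|l|}
\hline
d & (a,b,c)\\ \hline
7k   & (4k,\ 4k,\ k)\\
7k+1 & (4k+1,\ 4k,\ k)\\
7k+2 & (4k+1,\ 4k+1,\ k)\\
7k+3 & (4k+2,\ 4k+1,\ k)\\
7k+4 & (4k+2,\ 4k+2,\ k)\\
7k+5 & (4k+3,\ 4k+2,\ k)\ \text{ and }\ (4k+3,\ 4k+3,\ k+1)\\
7k+6 & (4k+3,\ 4k+3,\ k)\ \text{ and }\ (4k+4,\ 4k+3,\ k+1)\\ \hline
\end{array}
\]
\begin{center}
{\bf Table 1.} {\sl The optimal octagons in $\Gplus$}
\end{center}

\section{Tristance anticodes in the two other models}
\label{sec3}

The same two steps, an enclosure and a sum of squares, settle the other two
graphs. We write $d_3^{\infty}$ and $d_3^{\mathrm{hex}}$ for their
tristances, and keep $d_3$ for $\Gplus$.

\subsection{The optimal anticodes in the infinity graph}

Call $(x,y)\in\Z^2$ \emph{even} or \emph{odd} according to the parity of
$x+y$. The map $\varphi(x,y)=(x-y,x+y)$ is a bijection from $\Z^2$ onto the
lattice $D_2$ of even points. Two points are adjacent in $\Gstar$ exactly
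when their images are at distance $2$ in $\Gplus$.

\begin{lemma}[\cite{EV}]
\label{star-formula}
If $w_i=\varphi(z_i)$ and $t=d_3(w_1,w_2,w_3)$, then
$d_3^{\infty}(z_1,z_2,z_3)=\ceil{t/2}$.
\end{lemma}

\begin{proof}
Replacing each edge of $\Gstar$ by a path of length two in $\Gplus$ gives
$d_3^{\infty}\ge t/2$. Conversely, take the median of $w_1,w_2,w_3$ and, if
it is odd, move it one step toward $w_1$. This gives an even point whose
distances to the $w_i$ are even and sum to at most $t+1$. Keeping every
second vertex on three shortest paths from this point gives
$d_3^{\infty}\le(t+1)/2$.
\end{proof}

\begin{lemma}
\label{excess}
Let $a+b-c$ be even. The number of even points of $\sO(a,b,c)$ exceeds the
number of its odd points by $2c+1$ if $a$ and $b$ are both even. Otherwise
the two numbers are equal.
\end{lemma}

\begin{proof}
If $a$ or $b$ is odd, a reflection exchanges the two classes. If both are
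even, then so are $c$ and the four corners. The excess is then $1$ in the
rectangle, and $1-2+3-\cdots-c=-c/2$ in each of the four removed triangles.
\end{proof}

\begin{theorem}[{\cite[Theorem~20]{ESV}}]
\label{star}
The optimal tristance anticodes of diameter $d$ in $\Gstar$ have
$\ceil{(4d^2+8d+2)/7}$ points. For $d\ge2$, they are exactly the translates
of the sets $\varphi^{-1}\bigl(\sO(2p,2q,2r)\cap D_2\bigr)$, where $(p,q,r)$
runs over the integer solutions of
\begin{equation}
\label{star-params}
p+q-r=d,\qquad |p-q|\le1,\qquad |d+1-7r|\le3 .
\end{equation}
\end{theorem}

\begin{proof}
By Lemmas~\ref{shape} and~\ref{star-formula}, $\cA$ is an anticode of
diameter $d$ if and only if $\varphi(\cA)$ lies in a translate of an octagon
with $a+b-c=2d$. Such a translate meets $D_2$ in a copy of the even class or
of the odd class of the octagon, and both can occur. So we must find the
largest of these classes.

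Consider first the even class of $\sO(2p,2q,2r)$, where $p+q-r=d$. Put
$u=p-q$ and $v=d+1-7r$. By~\eqref{size} and Lemma~\ref{excess}, its size is
\[
2pq+p+q+1-4r^2=\frac{(d+r+1)^2+1-u^2-8r^2}{2}
=\frac{4d^2+8d+2}{7}+\frac{11-7u^2-v^2}{14}.
\]
By~\eqref{round}, this is at most the stated value, with equality if and
only if $7u^2+v^2\le11$. As $u$ and $v$ have opposite parity, that means
$|u|\le1$ and $|v|\le3$, which is~\eqref{star-params}. These conditions are
solvable, and they make $r\ge0$ the integer nearest to $(d+1)/7$. Either
$r=0$ or $d\ge7r-4\ge3r$, so $\min\{p,q\}=\lfloor(d+r)/2\rfloor\ge2r$ and
the octagon is defined.

By Lemma~\ref{excess}, every other class contains at most half of its
octagon. By~\eqref{identity} with $2d$ in place of $d$, it thus has at most
$(4d^2+6d+4)/7$ points. This is at most $(4d^2+8d+2)/7$, and strictly less
when $d\ge2$.
\end{proof}

\noindent{\bf Remark.}
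In the original coordinates, the set in Theorem~\ref{star} is given by
\[
r\le x\le d,\qquad r-p\le y\le q-r,\qquad 0\le x+y\le2q,\qquad
0\le x-y\le2p .
\]
It is a square of side $d-r$ whose corners are truncated alternately by
$p-2r$ and $q-2r$, in agreement with \cite[Table~2]{ESV}. The restriction
$d\ge2$ is necessary. For $d=1$ the optimal anticodes are all the pairs of
adjacent vertices, of which that table lists only the diagonal ones.

\subsection{The optimal anticodes in the hexagonal graph}

For $x\in\Z^3$, let $\sigma(x)=x_1+x_2+x_3$. We use the symmetric model
$A_2=\{x\in\Z^3:\sigma(x)=0\}$, in which a step along an edge adds $1$ to
one coordinate and subtracts $1$ from another. The distance between $x$ and
$y$ is thus $\sum_j\max\{x_j-y_j,0\}$.

The next formula takes the place of \cite[Theorem~22]{ESV}. It is in the
spirit of the known duality for the Fermat--Torricelli problem in normed
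planes (see~\cite{MSW}).

\begin{lemma}
\label{hex-formula}
Let $h$ and $\ell$ be the coordinatewise maximum and minimum of
$v_1,v_2,v_3\in A_2$. Then
$d_3^{\mathrm{hex}}(v_1,v_2,v_3)=\max\{\sigma(h),-\sigma(\ell)\}$.
\end{lemma}

\begin{proof}
The automorphism $v\mapsto-v$ exchanges the two quantities, so assume that
$\sigma(h)\ge-\sigma(\ell)$. When a tree is grown from a single vertex, the
sum of its three coordinate maxima starts at $0$ and rises by at most $1$
with each edge. Hence $d_3^{\mathrm{hex}}\ge\sigma(h)$.

The median $m$ satisfies $\ell+m+h=v_1+v_2+v_3$, so
$\sigma(m)\le0\le\sigma(h)$. Passing from $m$ to $h$ by unit increments, we
meet a point $w\in A_2$ with $m\le w\le h$ coordinatewise. In each
coordinate, only the largest of the three values can exceed that of $w$. The
distances from $w$ to the $v_i$ therefore sum to $\sigma(h-w)=\sigma(h)$.
\end{proof}

For nonnegative integers with $c_1+c_2+c_3=d$, define the \emph{hexagon}
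\[
\sH(c_1,c_2,c_3)=\{x\in\Z^3:\ \sigma(x)=d,\ \ 0\le x_j\le d-c_j
\text{ for } j=1,2,3\}.
\]
Its translates in $A_2$ are those by integer vectors with coordinate
sum $-d$.

\begin{lemma}
\label{hex-shape}
A nonempty set $\cA\subset A_2$ is a tristance anticode of diameter $d$ in
$\Ghex$ if and only if it lies in a translate of one of these hexagons.
\end{lemma}

\begin{proof}
Either condition makes $\cA$ finite. Let $h$ and $\ell$ be its
coordinatewise maximum and minimum. Three points of $\cA$ suffice to attain
the three maxima, and likewise the three minima. By
Lemma~\ref{hex-formula}, $\cA$ is therefore an anticode if and only if
\begin{equation}
\label{triangles}
\sigma(h)\le d\qquad\text{and}\qquad\sigma(\ell)\ge-d .
\end{equation}
Every translate of a hexagon in $A_2$ satisfies~\eqref{triangles}.
Conversely, an anticode has $h_j-\ell_j\le d$ for all $j$, since its points
are at distance at most $d$. If an inequality in~\eqref{triangles} is
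strict, then $\sigma(h-\ell)<2d$, so $h_j-\ell_j<d$ for some $j$, and we
raise $h_j$ or lower $\ell_j$ by $1$ accordingly. Repeat this until both are
equalities. The numbers $c_j=d-(h_j-\ell_j)$ are then nonnegative with sum
$d$, and $\cA\subseteq\ell+\sH(c_1,c_2,c_3)$.
\end{proof}

\begin{theorem}[{\cite[Theorem~27]{ESV}}]
\label{hex}
The optimal tristance anticodes of diameter $d$ in $\Ghex$ have
$\ceil{(d+1)(d+2)/3}$ points. They are exactly the translates of the
hexagons $\sH(c_1,c_2,c_3)$ in which any two of the $c_j$ differ by at
most $1$.
\end{theorem}

\begin{proof}
The hexagon is a triangle of $\binom{d+2}{2}$ points with the three corners
$x_j>d-c_j$ removed. These corners are disjoint, because
$(d-c_i)+(d-c_j)\ge d$ for $i\ne j$. Putting
$Q=\sum_{i<j}(c_i-c_j)^2=3\sum_j c_j^2-d^2$, we obtain
\[
|\sH(c_1,c_2,c_3)|=\binom{d+2}{2}-\sum_{j=1}^{3}\binom{c_j+1}{2}
=\frac{(d+1)(d+2)}{3}+\frac{2-Q}{6}.
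\]
Now $Q\le2$ exactly when the $c_j$ differ by at most $1$, and every $d$ is
the sum of such a triple. The theorem follows from~\eqref{round} and
Lemma~\ref{hex-shape}.
\end{proof}

\noindent{\bf Remark.}
The optimal triples are cyclic shifts of one another, so the optimal
anticode is unique up to rotation and translation. The substitution $x=x_1$,
$y=d-c_2-x_2$ turns it into the hexagon denoted $\sH(d-c_1,d-c_2,c_3,c_3)$
in~\cite{ESV}, which recovers \cite[Table~3]{ESV}.

\section{Applications to maximal anticodes and interleaving}
\label{sec4}

Lemma~\ref{shape} does not assume optimality. It therefore also describes
the anticodes that are maximal under inclusion, as was done for distance
anticodes in~\cite{BEMP}.

\begin{corollary}
The maximal tristance anticodes of diameter $d$ in $\Gplus$ are exactly the
translates of the octagons $\sO(a,b,c)$ with $a+b-c=d$.
\end{corollary}

\begin{proof}
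By Lemma~\ref{shape}, it suffices to show that none of these sets properly
contains another. On $\sO(a,b,c)$, the functions $x$, $y$, and $x+y$ have
ranges of length $a$, $b$, and $d-c$, and these lengths sum to $2d$. If one
of the sets contains another, the two must thus have the same parameters,
and so coincide.
\end{proof}

We close with the application for which the anticodes were introduced
\cite[\S5]{ESV}. Let $t\ge2$, and suppose that the vertices are labeled so
that no label occurs three times in a connected subgraph with at most $t$
vertices. Then no label occurs three times in an anticode of diameter $t-1$.
By Theorems~\ref{main}, \ref{star}, and~\ref{hex}, the number of labels is
at least $t(t+1)/7$ in $\Gplus$, at least $(2t^2-1)/7$ in $\Gstar$, and at
least $t(t+1)/6$ in $\Ghex$.

\end{document}
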